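# An asymptotically optimal FDR procedure under positive dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many discoveries are possible for a procedure that must control the false discovery rate (FDR) under positive regression dependence (PRDS). The limit is an explicit functional of the distribution of the p-values. We construct a procedure without tuning parameters that controls the FDR under PRDS for every number of hypotheses and always contains the Benjamini–Hochberg rejections. It attains the limit simultaneously in all nondegenerate two-group models with a concave alternative distribution and null proportion at least 1/2. For any smaller null proportion, no procedure does so. We also find the exact worst-case FDR under PRDS of the Gavrilov–Benjamini–Sarkar procedure, $4q/(1+\sqrt q)^2$, and show that the Benjamini–Krieger–Yekutieli two-stage procedure does not control the FDR under PRDS.

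## 1. Introduction

The Benjamini–Hochberg (BH) procedure [1] at level $q$ has FDR at most $\pi_0q$ under PRDS [3], where $\pi_0$ is the proportion of true nulls. Adaptive procedures try to recover the factor $\pi_0$.

Under independence this is well understood. Storey, Taylor and Siegmund [15] and Benjamini, Krieger and Yekutieli (BKY) [2] gave valid plug-in procedures. Finner, Dickhaus and Roters [6] found the asymptotically optimal rejection curve. Gavrilov, Benjamini and Sarkar (GBS) [8] proved finite-sample validity of a step-down procedure that follows this curve.

GBS then asked what survives under positive dependence. Can the FDR of their procedure be bounded, or can its constants be corrected? Their own correction is valid under PRDS but loses asymptotic optimality.

**Previous results under PRDS.**

- Blanchard and Roquain [5] gave valid adaptive procedures that improve on BH only in a restricted regime.
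- Solari and Goeman [14] gave a uniform improvement of BH whose gain vanishes as the number of tests grows.
- Fithian and Lei [7] improved BH when the form of the dependence is known.
- The strongest general results are Goeman's closed BH [9] and Ramdas's Anchored-BH [13], both based on the e-closure principle [16]. Each contains BH, and neither contains the other.
- On the negative side, BH is optimal within a class of step-up procedures [10], and Storey-type procedures can fail under PRDS [11].

To my knowledge, no sharp bound on the power of general PRDS-valid procedures was known, and no procedure was known to be optimal among them. This paper gives the bound, a procedure that attains it, and the exact range of $\pi_0$ for which such a procedure exists. It also answers both questions of GBS with sharp constants.

## 2. Results

### Setting

Fix $0<q<1/2$. There are $m$ p-values, with order statistics $p_{(1)}\le\dots\le p_{(m)}$ and empirical distribution function (cdf) $G_m$. A procedure makes $R$ rejections, of which $V$ are true nulls. We write $\mathrm{FDP}=V/\max(R,1)$ and $\mathrm{FDR}=E\,\mathrm{FDP}$.

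A distribution is *PRDS* if, for every true null $i$, we have $P(p_i\le u)\le u$ and $u\mapsto P(p\in D\mid p_i\le u)$ is nondecreasing for every increasing measurable set $D$. This is implied by the original definition [3], which conditions on $p_i=u$. All our counterexamples satisfy the original definition and have exactly uniform nulls, so every result holds under either definition.

A procedure, meaning a sequence of rules indexed by $m$, is *valid* if $\mathrm{FDR}\le q$ for every $m$ and every PRDS distribution. It may be randomized or asymmetric.

A procedure is *regular* if it rejects the $R$ smallest p-values, where $R$ is a symmetric function of $p$ that is nonincreasing in each coordinate. Step-up procedures, step-down procedures and closed BH are regular.

In the *two-group model*, hypotheses are independently null with probability $\pi_0>0$. The p-values are independent, uniform under the null, and have cdf $H$ otherwise. They are therefore i.i.d. with cdf $G(t)=\pi_0t+(1-\pi_0)H(t)$. We write $P_G$ for i.i.d. sampling from $G$.

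Concavity of $H$ is the usual monotone likelihood ratio condition, and we allow an atom at 0. The case $H\equiv1$ is the *Dirac-uniform* model. A concave cdf $G$ is *nondegenerate* if it does not coincide with $t/q$ on any interval $[0,\delta]$. All cdfs equal 1 on $[1,\infty)$.

### The procedure

For $0\le j<k\le m$ define

$$
t_j(k)=\begin{cases}
q\,\dfrac{j^2+(m-2j)k}{(m-j)^2}, & j\le m/2,\\[3mm]
\dfrac{qj}{qj+(1-q)(m-j)}, & j>m/2.
\end{cases}
$$

Here $j$ is a candidate for the number of false nulls. The values $t_0(k)=qk/m$ are the BH constants.

Call $n\in\{0,\dots,m\}$ *certified* if for every $j\in\{0,\dots,n-1\}$ there is $k\in\{j+1,\dots,n\}$ with

$$
p_{(k)}\le t_j(k)\le \frac{qn(k-j)}{(m-j)(n-j)}. \tag{1}
$$

The **tangent procedure** rejects the $R^*$ smallest p-values, where $R^*$ is the largest certified number.

**Theorem 1.** The tangent procedure is regular and valid, and it rejects every hypothesis that BH rejects at level $q$.

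The form of the certificate (1), and the way it yields FDR control, follow Goeman's "horizon" argument [9]. The thresholds $t_j(k)$ are new. They are chosen to match the following bound.

### The power envelope

For a cdf $G$ on $[0,1]$, let $r^*(G)$ be the largest $r\in[0,1]$ such that

$$
(1-b)(r-b)\le qrc\quad\text{for every line } b+ct \text{ lying above } G \text{ on } [0,1] \text{ with } b\in[0,1]. \tag{2}
$$

Each line restricts $r$ to a closed interval containing 0, so $r^*(G)$ exists. Every such line has $c\ge1-b$.

**Theorem 2 (optimality).**

(a) Let $G$ be concave and $r^*(G)<r\le1$. Every valid procedure satisfies
$$\limsup_m P_G(R\ge rm)<1.$$

(b) Along any sequence of data vectors with $G_m\to G$ weakly, every valid regular procedure satisfies
$$\limsup_m R/m\le r^*(G).$$

(c) Let $G$ be concave and nondegenerate, and suppose that one of the following holds:

1. $G(t)-t/2$ is nondecreasing on $[0,1]$;
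2. $r^*(G)\le1/2$;
3. $G$ is Dirac-uniform.

Then $R^*/m\to r^*(G)$ along any sequence of data vectors with $G_m\to G$ weakly.

Condition 1 holds in every two-group model with $\pi_0\ge1/2$. Parts (b) and (c) are deterministic statements, so they also apply to dependent data whose empirical cdf converges.

**Corollary.** Consider a two-group model with $G$ as in Theorem 2(c). Let $S^*$ and $S$ be the numbers of true discoveries of the tangent procedure and of any other valid procedure. For every $\delta>0$,
$$\limsup_m P(S\ge S^*+\delta m)<1.$$
If the other procedure is regular, then $E(S-S^*)_+=o(m)$.

The tangent procedure is thus asymptotically uniformly most powerful among valid regular procedures in these models. The bound on $\pi_0$ cannot be lowered.

**Theorem 3 (transition at one half).**

(a) For each nondegenerate concave $G$ and each $r<r^*(G)$, some valid procedure, depending on $r$, has $R/m\to r$ in $P_G$-probability.

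(b) For each $\pi_0\in(0,1/2)$ there are two nondegenerate two-group models, both with null proportion $\pi_0$ and concave $H$, such that no valid procedure satisfies $R/m\ge r^*(G)-o_P(1)$ in both.

### The classical adaptive procedures

For $\beta\ge1$, let $\mathrm{SD}_\beta$ be the step-down procedure with constants
$$\alpha_k=\frac{kq}{m+\beta-k(1-q)}.$$
It rejects the $R$ smallest p-values, where $R$ is the largest number with $p_{(k)}\le\alpha_k$ for all $k\le R$. The GBS procedure is $\mathrm{SD}_1$. GBS proved that $\beta\ge(1-q)m$ suffices under PRDS.

The BKY two-stage procedure runs BH at level $q'=q/(1+q)$ and obtains $R_1$ rejections. If $0<R_1<m$, it reruns BH at level $q'm/(m-R_1)$. It controlled the FDR in the simulations with positive correlation reported in [2, 8].

**Theorem 4.**

(a) The supremum of the FDR of $\mathrm{SD}_1$, over all $m$ and all PRDS distributions, is $4q/(1+\sqrt q)^2$.

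(b) Let $\gamma^*=(1-q)(9-q)/16$. Then $\mathrm{SD}_{\beta_m}$ is valid if $\beta_m\ge1+\gamma^*m$, and is not valid if $\liminf\beta_m/m<\gamma^*$.

(c) The supremum of the FDR of the BKY two-stage procedure under PRDS is at least $4q/(3(1+q))$. This exceeds $q$ whenever $q<1/3$.

At $q=0.05$ the three constants are about $0.134$, $0.531$ and $0.0635$.

## 3. Proof of Theorem 1

Let $j<m$ be the number of false nulls; the case $j=m$ is trivial. Let $V(t)$ be the number of null p-values in $[0,t]$, and put
$$e(t)=\frac{V(t)}{(m-j)t},\qquad e(0)=0.$$

We use the inequality of Blanchard and Roquain [4]. Under PRDS, if $T=T(p)\ge0$ is nonincreasing in each coordinate, then $E[1\{p_i\le T\}/T]\le1$ for every true null $i$, the ratio being 0 when $T=0$. Hence

$$E\,e(T)\le1. \tag{3}$$

We also need a counting bound. If the $R$ smallest p-values are rejected, $j<k\le R$ and $p_{(k)}\le T$, then

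$$V\le V(T)\,\frac{R-j}{k-j}. \tag{4}$$

Indeed, let $V_k$ count the nulls among the $k$ smallest p-values. Then $k-j\le V_k\le V(T)$, so $V\le V_k+R-k\le V_k\{1+(R-k)/(k-j)\}$.

**Properties of the thresholds.** For $j\le m/2$, the function $t_j(k)$ is affine in the real variable $k$. It equals $qj/(m-j)$ at $k=j$ and $q$ at $k=m$. For $j>m/2$ it is constant in $k$, increasing in $j$, and lies in $[q,\,qj/(m-j)]$. In both cases:

- **(P1)** $t_j(k)$ and $(k-j)/t_j(k)$ are nondecreasing in real $k\in(j,m]$.
- **(P2)** $qk/m\le t_j(k)\le qk/(m-j)$.

If $p_{(n)}\le qn/m$, then (P2) shows that (1) holds with $k=n$ for every $j<n$. So the procedure contains BH. Lowering p-values preserves every certificate, so the procedure is regular.

**Validity.** Write $R=R^*$. When $R>j$, let $K$ be the largest $k\in\{j+1,\dots,R\}$ with $p_{(k)}\le t_j(k)$; it exists by (1). Define

$$
T=\begin{cases}\min\{qR/(m-j),\ t_j(j+1)\}, & R\le j,\\ t_j(K), & R>j.\end{cases}
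$$

Lowering p-values cannot decrease $R$ or $K$. By (P1), $T$ is nonincreasing in each coordinate. In view of (3), it suffices to prove $\mathrm{FDP}\le q\,e(T)$.

Suppose $R>j$. By (P1), the second inequality of (1), with $n=R$, remains true when the certifying index $k$ is increased to $K$. Then (4) gives
$$\mathrm{FDP}\le V(T)\frac{R-j}{R(K-j)}\le q\,e(T).$$

Suppose $1\le R\le j$. The certificate for the index $R-1$ must use $k=R$. Thus
$$p_{(R)}\le t_{R-1}(R)\le \frac{qR}{m-R+1}\le\frac{qR}{m-j}.$$
If $j\le m/2$, then $qR/(m-j)\le qj/(m-j)\le t_j(j+1)$. If $j>m/2$, then $t_{R-1}(R)\le t_j(j+1)$ by the properties above. In either case $p_{(R)}\le T\le qR/(m-j)$, so $\mathrm{FDP}\le V(T)/R\le q\,e(T)$. ∎

For each pair $(j,n)$, only the largest $k\le n$ with $p_{(k)}\le t_j(k)$ needs checking. So $R^*$ can be computed in $O(m^2)$ operations.

## 4. Attaining the envelope

### The geometry

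For $0<r\le1$ and $b\in[0,1]$ put
$$B_r(b)=\frac{(1-b)(r-b)}{qr},\qquad \ell_{r,b}(t)=b+tB_r(b).$$
Condition (2) says that $c\ge B_r(b)$. The quantity $B_r(b)$ is nondecreasing in $r$, and strictly increasing if $0<b<1$. Also

$$B_r(b)-B_r(a)=\frac{(a-b)(1+r-a-b)}{qr}. \tag{5}$$

For $0\le a\le r<1$ put
$$s_r(a)=\frac{qr}{1+r-2a}.$$
At $s=s_r(a)$, direct calculation gives

$$\ell_{r,b}(s)-\ell_{r,a}(s)=\frac{(a-b)^2}{1+r-2a}, \tag{6}$$

$$1-\ell_{r,a}(s)=\frac{(1-a)^2}{1+r-2a},\qquad r-\ell_{r,a}(s)=\frac{(r-a)^2}{1+r-2a}. \tag{7}$$

By (6), the line $\ell_{r,a}$ touches the lower envelope of the lines $\ell_{r,b}$ at $s_r(a)$. The next lemma shows that a concave $G$ can be compared with $\ell_{r,a}$ at this single point, which does not depend on $G$.

For $a\le1/2$ the point $s_r(a)$ is nondecreasing in $r$, which is the monotonicity that (3) requires. For $a>1/2$ it is strictly decreasing in $r$. This is the source of the transition at one half.

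**Lemma 1.** If $G$ is concave and nondegenerate, $0<r<r^*(G)$ and $0\le a\le r$, then $G(s)>\ell_{r,a}(s)$ at $s=s_r(a)$.

*Proof.* If $s\ge1$, then $G(s)=1>r\ge\ell_{r,a}(s)$ by (7). Otherwise let $b+ct$ be a supporting line of $G$ at $s$. Then $b\in[0,1]$ and $c\ge B_{r^*}(b)\ge B_r(b)$. By (6),
$$G(s)-\ell_{r,a}(s)=s\{c-B_r(b)\}+\frac{(a-b)^2}{1+r-2a}\ge0.$$
Equality forces $b=a<1$ and $c=B_{r^*}(b)=B_r(b)$, hence $b=0$ and $c=1/q$. Concavity then gives $G(t)=t/q$ on $[0,s]$, which is excluded. ∎

**Lemma 2.** Let $0<r<1$. Suppose the cdf $G$ is, on $[0,1]$, a minimum of finitely many lines $b_i+c_it$ with $b_i\in[0,1]$ and $c_i\ge B_r(b_i)$. Then $r^*(G)\ge r$.

*Proof.* Let $a+ct$ lie above $G$ on $[0,1]$. If $a\ge r$, condition (2) is trivial. Otherwise $c\ge0$, so the line lies above $G$ on $[0,\infty)$. At $s=s_r(a)$ we have $G(s)\ge\ell_{r,b}(s)$ for some $b\in\{b_i\}\cup\{1\}$, because $\ell_{r,1}\equiv1$. By (6), $a+cs\ge\ell_{r,a}(s)$, that is, $c\ge B_r(a)$. ∎

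### Proof of Theorem 2(c)

The upper bound on $R^*/m$ follows from Theorems 1 and 2(b); the latter is proved in Section 5. For the lower bound, fix $0<r<r^*(G)$ and define

$$
\sigma_r(a)=\begin{cases}s_r(a), & a\le1/2,\\[1mm] \dfrac{qa}{qa+(1-q)(1-a)}, & a>1/2.\end{cases}
$$

Both expressions equal $q$ at $a=1/2$, so $\sigma$ is continuous.

**Step 1.** We show that

$$G(\sigma_r(a))>\ell_{r,a}(\sigma_r(a))\qquad\text{for all }a\in[0,r]. \tag{8}$$

For $a\le1/2$ this is Lemma 1, which settles the claim under condition 2. Now let $1/2<a\le r$ and write $\sigma=\sigma_r(a)\in(0,1)$.

Under condition 1, take a supporting line $b+ct$ of $G$ at $\sigma$. Then $c\ge1/2$, so $b\le G(\sigma)-\sigma/2\le1/2$. Using $c\ge B_r(b)$ and (5),
$$G(\sigma)-\ell_{r,a}(\sigma)\ge(a-b)\left\{\frac{\sigma(1+r-a-b)}{qr}-1\right\}.$$
Since $q<1/2<a$, we have $qa+(1-q)(1-a)<1/2$, and so $\sigma>2qa$. Moreover
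$$2a(1+r-a-b)\ge2a(r+\tfrac12-a)=r+(2a-1)(r-a)\ge r.$$
This proves (8).

Under condition 3, write $G(t)=b+(1-b)t$. Applying (2) to this line gives $r<r^*\le b/(1-q)$. In particular $b>0$ and $B_r(a)<(1-a)\{1-a(1-q)/b\}/q$. Using $\sigma(1-a)(1-q)=qa(1-\sigma)$, we obtain
$$G(\sigma)-\ell_{r,a}(\sigma)>(b-a)(1-\sigma)-\frac{\sigma(1-a)(1-q)(b-a)}{qb}=\frac{(1-\sigma)(b-a)^2}{b}\ge0.$$

**Step 2.** We show that $n=\lfloor rm\rfloor$ is certified for large $m$. Put $\rho=n/m$. The cdf $G$ is continuous on $(0,\infty)$, so $G_m\to G$ uniformly away from 0. By (8) and compactness, for all large $m$,
$$G_m(\sigma_\rho(a))\ge\ell_{\rho,a}(\sigma_\rho(a))\qquad\text{for all }a\in[0,r].$$

Fix $j<n$, and put $a=j/m$, $\sigma=\sigma_\rho(a)$, $\kappa=\ell_{\rho,a}(\sigma)$ and $k=\lceil m\kappa\rceil$. Since $0<\sigma\le q\rho/(1-a)$, we have $a<\kappa\le\rho$. Hence $j<k\le n$.

Next, $t_j(m\kappa)=\sigma$. For $a>1/2$ this is the definition. For $a\le1/2$ it follows from (7):
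$$1-\frac{t_j(m\kappa)}q=\frac{(1-\kappa)(1-2a)}{(1-a)^2}=\frac{1-2a}{1+\rho-2a}=1-\frac\sigma q.$$

Now $G_m(\sigma)\ge\kappa$ and (P1) give $p_{(k)}\le\sigma\le t_j(k)$, and
$$\frac{k-j}{t_j(k)}\ge\frac{m(\kappa-a)}{\sigma}=mB_\rho(a)=\frac{(m-j)(n-j)}{qn}.$$
These are the two inequalities in (1). Thus $\liminf R^*/m\ge r$. Let $r\uparrow r^*(G)$. ∎

### Proof of Theorem 3(a)

We may assume $r>0$. With $n$ and $\rho$ as above, reject the $n$ smallest p-values if
$$G_m(s_\rho(j/m))\ge\ell_{\rho,j/m}(s_\rho(j/m))\quad\text{for all }j<n,$$
and reject nothing otherwise. By Lemma 1 and compactness, this condition holds with $P_G$-probability tending to 1.

To check validity, suppose there are $j$ false nulls and the rule rejects.

- If $j<n$, take $T=s_\rho(j/m)$ and $k=\lceil m\ell_{\rho,j/m}(T)\rceil$. Then $j<k\le n$, $p_{(k)}\le T$ and $(k-j)/T\ge(m-j)(n-j)/(qn)$. So (4) gives $\mathrm{FDP}\le q\,e(T)$.
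- If $n\le j<m$, take $T=qn/(m-j)$. The condition at index $n-1$ gives $p_{(n)}\le qn/(m-n+2)\le T$, and again $\mathrm{FDP}\le q\,e(T)$.

In both cases $T$ is constant, so (3) applies. ∎

## 5. The upper bounds

The idea is that any i.i.d. sample could be the favourable state of a positively dependent model. A valid procedure must allow for that possibility.

**Lemma 3.** Let $W\in\{1,\dots,d\}$ have probabilities $\varepsilon_w>0$. Let $F_1\ge\dots\ge F_d$ and $H_1\ge\dots\ge H_d$ be cdfs on $[0,1]$. Suppose each $C_l=\sum_{w\le l}\varepsilon_wF_w$ is concave and $C_d(t)=t$. Given $W=w$, let the p-values be independent, with cdf $F_w$ for true nulls and $H_w$ for false nulls. Then, for any set of true nulls, the null p-values are uniform and the distribution is PRDS in the sense of [3].

*Proof.* For a true null $i$, we have $P(W\le l,\ p_i\le t)=C_l(t)$. So $p_i$ is uniform, and $P(W\le l\mid p_i=u)=C_l'(u+)$ is nonincreasing in $u$. That is, $W$ given $p_i=u$ is stochastically increasing in $u$.

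For an increasing set $D$, let $\varphi(u,w)$ be the probability, given $W=w$, that $p$ lies in $D$ after $p_i$ is replaced by $u$. By the ordering of the cdfs, $\varphi$ is nondecreasing in both arguments. Hence $P(p\in D\mid p_i=u)=E[\varphi(u,W)\mid p_i=u]$ is nondecreasing in $u$. ∎

**Lemma 4.** In the setting of Lemma 3, let $a\in[0,1)$ and $G^{(w)}=(1-a)F_w+aH_w$. Let $A$ be a set of states, and let $r_w>a$ for $w\in A$. Every valid procedure satisfies
$$\limsup_m\sum_{w\in A}\varepsilon_w\Big(1-\frac a{r_w}\Big)P_{G^{(w)}}(R\ge r_wm)\le q.$$

*Proof.* Declare each hypothesis false with probability $a$, independently of the others and of $W$. Conditionally on these labels, Lemma 3 gives $\mathrm{FDR}\le q$. So $E\,\mathrm{FDP}\le q$ unconditionally.

Given only $W=w$, the p-values are i.i.d. with cdf $G^{(w)}$. The number $J$ of false nulls satisfies $E|J/m-a|\to0$. On the event $R\ge r_wm$ we have $\mathrm{FDP}\ge1-J/(r_wm)$. Sum over $w\in A$. ∎

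A special case of Lemma 3 will be used repeatedly. In the model $\mathcal D(a,\varepsilon)$, with $0<\varepsilon<1$, there are $\lfloor am\rfloor$ false nulls, all with p-value 0. With probability $\varepsilon$ ("state 1"), the null p-values are i.i.d. uniform on $[0,\varepsilon]$. Otherwise they are i.i.d. uniform on $[\varepsilon,1]$.

### Proof of Theorem 2(a)

Since $r>r^*(G)$, some line $a+ct$ above $G$ has $(1-a)(r-a)>qrc$. In particular $a<r$. Lowering $a$ preserves this inequality, so we may assume that the line touches $G$ at some $s\in[0,1]$. With $\varepsilon=(1-a)/c\in(0,1]$, the inequality reads

$$\varepsilon(1-a/r)>q. \tag{9}$$

Define
$$(1-a)F_1(t)=\begin{cases}ct,&t\le s,\\ G(t)-a,&t\ge s.\end{cases}$$
This is a concave cdf with $F_1(0)=0$ and slope at most $1/\varepsilon$.

The remainder $G-(1-a)F_1$ equals $G(t)-ct$ on $[0,s]$. It is nonnegative and nondecreasing there, because this concave function is maximal at $s$. It equals $a$ on $[s,1]$. So it is $aH_1$ for a cdf $H_1$.

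If $\varepsilon=1$, then $F_1(t)=t$ and we use a single state. Otherwise put $F_2=(t-\varepsilon F_1)/(1-\varepsilon)$ and $H_2=H_1$. Then $F_2$ is a cdf and $F_1\ge t\ge F_2$. Lemma 4 with $A=\{1\}$ and $G^{(1)}=G$ gives
$$\limsup_mP_G(R\ge rm)\le\frac{q}{\varepsilon(1-a/r)}<1.\qquad∎$$

### Proof of Theorem 2(b)

Let $x^{(m)}$ be the data vectors, and suppose that $R(x^{(m)})/m\to r>r^*(G)$ along a subsequence. Choose a line $a+ct$ above $G$ that violates (2), so that (9) holds with $\varepsilon=(1-a)/c$. Choose $a'\in(a,r)$ and $\varepsilon'\in(0,\varepsilon)$ with $\varepsilon'(1-a'/r)>q$.

In state 1 of $\mathcal D(a',\varepsilon')$, the empirical cdf equals 1 on $[\varepsilon',1]$. On $[0,\varepsilon']$ it converges uniformly to $a'+(1-a')t/\varepsilon'$. This line is strictly above $a+ct$ at both endpoints, hence on the whole interval. On the other hand, weak convergence gives $\limsup_m\sup_{t\in[0,1]}\{G_m(t)-a-ct\}\le0$.

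So in state 1, with probability tending to 1, every order statistic of $p$ is at most the corresponding order statistic of $x^{(m)}$. Regularity then gives $R(p)\ge R(x^{(m)})$, so $\mathrm{FDP}\ge1-a'm/R(x^{(m)})$. Along the subsequence,
$$\liminf\mathrm{FDR}\ge\varepsilon'(1-a'/r)>q,$$
which contradicts validity. ∎

### Proof of the Corollary

Condition on the p-values and on any randomization. The hypotheses are then independently false with probabilities $\omega(p_i)$, where $\omega$ is nonincreasing because $G$ is concave. So the number of true discoveries differs from the sum of $\omega(p_i)$ over the rejected set by $O(\sqrt m)$ in $L^2$.

The tangent procedure rejects the smallest p-values. Therefore
$$S-S^*\le(R-R^*)_++O_{L^2}(\sqrt m).$$
Apply Theorem 2 and the Glivenko–Cantelli theorem. ∎

## 6. Proof of Theorem 3(b)

We construct two models that are states of a single PRDS distribution. Reaching the envelope in both would cost more than $q$.

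**Choice of parameters.** Choose $a,r_1,r_2$ with
$$\frac12<a<1-\max(\pi_0,q),\qquad \frac a{1-q}<r_2<r_1<\min\Big\{1,\frac{1-\pi_0}{1-q}\Big\}.$$
Write $B_i=B_{r_i}$ and $\Lambda(t)=1-\pi_0+\pi_0t$. Then
$$B_1(a)>B_2(a)>1-a>\pi_0\ge B_i(1-\pi_0).$$

Because $a>1/2$, we have $s_{r_1}(a)<s_{r_2}(a)$. Also $s_{r_2}(a)<1$, since $\ell_{r_2,a}$ is below 1 at that point by (7) and above 1 at $t=1$. At $s=s_{r_1}(a)$, identity (6) gives $\Lambda(s)>\ell_{r_1,a}(s)>\ell_{r_2,a}(s)$.

For $\delta>0$ put
$$u=s_{r_1}(a+\delta/2),\qquad v=s_{r_2}(a-\delta/2),\qquad c=B_2(a-\delta)-\delta/u.$$
By continuity we can fix $\delta$ so small that:

- $u<v<1$;
- $B_1(a)>B_1(a+\delta)>B_2(a-\delta)>c>1-a+\delta$;
- the lines $\ell_{r_1,a}$, $\ell_{r_1,a+\delta}$ and $\ell_{r_2,a-\delta}$ lie strictly below $\Lambda$ on $[0,u]$.

By (5),

$$B_1(a)-B_1(a+\delta)=\frac\delta u,\qquad c=B_2(a)+\frac\delta v-\frac\delta u<B_2(a). \tag{10}$$

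In particular, $\ell_{r_1,a}$ and $\ell_{r_1,a+\delta}$ cross at $u$.

**The two models.** On $[0,1]$ let
$$G^{(1)}=\min\{\ell_{r_1,a},\ \ell_{r_1,a+\delta},\ \Lambda\},\qquad G^{(2)}=\min\{\ell_{r_2,a-\delta},\ \Lambda\}.$$
Both are concave cdfs with an atom at 0 and all slopes at least $\pi_0$. They are therefore nondegenerate two-group models with null proportion $\pi_0$ and concave $H$. Lemma 2 gives $r^*(G^{(i)})\ge r_i$.

**A PRDS distribution containing both.** Put $F_1=(G^{(1)}-a)/(1-a)$ and $H_1\equiv1$. Put
$$(1-a)F_2(t)=\begin{cases}ct,&t\le u,\\ G^{(2)}(t)-a,&t\ge u,\end{cases}\qquad aH_2(t)=a-\delta+\delta\min(t/u,1).$$
These are cdfs, and $G^{(i)}=(1-a)F_i+aH_i$.

The function $F_1$ is concave. We have $F_1\ge F_2$, because $B_1(a)>c$ and $G^{(1)}\ge G^{(2)}$. We also have $F_2(t)\ge t$: on $[0,u]$ because $c>1-a$, and on $[u,1]$ by concavity there.

At $u$ the slope of $(1-a)F_1$ falls by $\delta/u$, and the slope of $(1-a)F_2$ rises by the same amount. Both functions are linear on $[0,u]$ and concave on $[u,1]$. Hence $F_1+F_2$ is concave. Its initial slope is $1/\varepsilon$, where
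$$\varepsilon=\frac{1-a}{B_1(a)+c}<\frac12.$$
It follows that $F_3=\{t-\varepsilon(F_1+F_2)\}/(1-2\varepsilon)$ is a cdf with $F_3(t)\le t$. With $H_3=H_2$ and state probabilities $(\varepsilon,\varepsilon,1-2\varepsilon)$, all hypotheses of Lemma 3 hold.

**The contradiction.** Suppose a valid procedure has $R/m\ge r^*(G^{(i)})-o_P(1)$ in both models. Apply Lemma 4 with $A=\{1,2\}$ and targets increasing to $r_1$ and $r_2$. This gives
$$q\ge\varepsilon\Big(1-\frac a{r_1}\Big)+\varepsilon\Big(1-\frac a{r_2}\Big)=q\,\frac{B_1(a)+B_2(a)}{B_1(a)+c}.$$
By (10), the right side exceeds $q$. ∎

## 7. Proof of Theorem 4

For $\gamma\ge0$, $0\le a<1$ and $x>0$ put
$$h(x)=\Big(1-\frac ax\Big)\{1+\gamma-(1-q)x\},\qquad \Psi_\gamma(a)=\frac{q(1-a)^2}{\big(\sqrt{1+\gamma}-\sqrt{(1-q)a}\big)^2}.$$
By the arithmetic–geometric mean inequality,

$$h(x)\le q(1-a)^2/\Psi_\gamma(a). \tag{11}$$

When $a>0$, equality holds at $x_0=\sqrt{a(1+\gamma)/(1-q)}$, and $x_0>a$.

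**Upper bound.** Let $\beta=1+\gamma m$, and let there be $j=am<m$ false nulls. Fix an integer $k\in(j,m]$ and put $T=\alpha_{\min(R,k)}$, with $\alpha_0=0$. This threshold is nonincreasing in each p-value. We claim that
$$\mathrm{FDP}\le C\,e(T),\qquad C=\frac{(m-j)^2\alpha_k}{m(k-j)}.$$

If $R\ge k$, then $p_{(k)}\le\alpha_k$ because the procedure is step-down. The claim follows from (4) and $(R-j)/R\le(m-j)/m$. If $0<R<k$, then
$$\mathrm{FDP}\le(m-j)\frac{\alpha_R}{R}\,e(T)\le(m-j)\frac{\alpha_k}{k}\,e(T)\le C\,e(T),$$
using $(k-j)/k\le(m-j)/m$.

By (3), $\mathrm{FDR}\le C$. Take $k=\lceil mx\rceil$ with $x\in(a,1]$. Then $(k-j)/k\ge1-a/x$ and $m+\beta-k(1-q)\ge m\{1+\gamma-(1-q)x\}$. Hence
$$\mathrm{FDR}\le q(1-a)^2/h(x).$$

If $a\le(1-q)/(1+\gamma)$, take $x=x_0$, or let $x\downarrow0$ when $a=0$. This gives $\mathrm{FDR}\le\Psi_\gamma(a)$. For larger $a$, take $x=1$ to get $\mathrm{FDR}\le q(1-a)/(\gamma+q)\le q/(1+\gamma)=\Psi_\gamma(0)$. In all cases

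$$\mathrm{FDR}\le\sup_a\Psi_\gamma(a). \tag{12}$$

**Lower bound.** Suppose $\beta_m/m\to\gamma$ along a subsequence. Fix $a\in(0,1)$ and $0<\varepsilon<\min\{1,\Psi_\gamma(a)/(1-a)\}$, and consider state 1 of $\mathcal D(a,\varepsilon)$. Uniformly in $x=k/m\in[a,1]$,
$$p_{(k)}=\varepsilon\,\frac{x-a}{1-a}+o_P(1),\qquad \alpha_k=\frac{qx}{1+\gamma-(1-q)x}+o(1).$$
The ratio of the main terms is $\varepsilon h(x)/\{q(1-a)\}$. By (11) it is at most $\varepsilon(1-a)/\Psi_\gamma(a)<1$. The earlier order statistics are 0. So in state 1 all hypotheses are rejected with probability tending to 1, and $\liminf\mathrm{FDR}\ge\varepsilon(1-a)$. The worst-case FDR is therefore at least

$$\min\{1-a,\ \Psi_\gamma(a)\}. \tag{13}$$

**Part (a).** We have
$$1-\sqrt{(1-q)a}-\tfrac12(1-a)(1+\sqrt q)=\tfrac12\Big(\sqrt{1-\sqrt q}-\sqrt{a(1+\sqrt q)}\Big)^2\ge0.$$
So $\Psi_0(a)\le4q/(1+\sqrt q)^2$, with equality at $a=(1-\sqrt q)/(1+\sqrt q)$. At that point $\Psi_0(a)=(1-a)^2\le1-a$, so (12) and (13) agree.

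**Part (b).** The inequality $\Psi_\gamma(a)\le q$ is equivalent to $\sqrt{1+\gamma}\ge1-a+\sqrt{(1-q)a}$. The right side has maximum $(5-q)/4$, attained at $a=(1-q)/4$. So the inequality holds for all $a$ exactly when $\gamma\ge(5-q)^2/16-1=\gamma^*$. Sufficiency follows from (12). Necessity follows from (13), since $1-a>q$ at the maximizer.

**Part (c).** Take $\mathcal D(1/3,\varepsilon)$ with $\varepsilon<2q'$. In state 1 the limiting cdf at $q'/2$ exceeds $\frac13+\frac23\cdot\frac14=\frac12$. So $R_1\ge m/2$ with probability tending to 1. On that event, either $R_1=m$ or the second-stage level is at least $2q'>\varepsilon$. In both cases all hypotheses are rejected. Thus $\liminf\mathrm{FDR}\ge2\varepsilon/3$. Let $\varepsilon\uparrow2q'$. ∎

## 8. Consequences and scope

**How much can be gained over BH?** Let $G$ be concave and nondegenerate. The limiting fraction rejected by BH is $r_{\rm BH}=\max\{r\le1:G(qr)\ge r\}$. Then
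$$r_{\rm BH}\le r^*(G)\le\frac{r_{\rm BH}}{1-r_{\rm BH}}.$$
The first inequality holds because $b+cqr\ge r$ implies (2). The second is Lemma 1 with $a=0$. So if BH rejects 5% of the hypotheses, no valid regular procedure asymptotically rejects more than 5.27%.

**The price of dependence.** Suppose $G$ is concave and $r^*=G(\tau)<1$ with $\tau>0$. Let $g$ be the slope of a supporting line at $\tau$. Applying (2) to that line gives
$$\tau(1-r^*+\tau g)\le qr^*,\qquad\text{where}\quad 1-r^*+\tau g\ge\frac{1-r^*}{1-\tau}\ge\pi_0.$$
The quantity $(1-r^*)/(1-\tau)$ is the null proportion implicitly used by the optimal rejection curve [6] for independent tests. The factor $1-r^*+\tau g$ is strictly larger unless $G$ is affine on $[\tau,1]$. Outside that case, validity under PRDS forces a strictly more conservative effective null proportion.

In Dirac-uniform models there is no such price. There $r^*=\min\{1,(1-\pi_0)/(1-q)\}$ by (2) and Lemma 2, and the FDR of the tangent procedure tends to $\min(q,\pi_0)$. This is the optimality property of [6] that the PRDS correction in [8] loses.

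**Closed BH does not attain the envelope.** In [9], with $s=m-j$ and $2\le j<m$, the integer horizons satisfy $r_{k,s}=k$ for $k\le j+1$. If $r_{k-1,s}=k-1$ and $k\ge j+2$, constraint (3) of that paper gives $r_{k,s}\le j(k-1)/(j-1)$. This is less than $k+1$ when $k\le2j-2$. By induction, $r_{k,s}=k$ for all $k\le2j-2$, and the corresponding critical values are $qk/(m-j)$.

Taking $j=\lceil n/2\rceil+1$ shows that, for large $m$, closed BH can reject $n\ge1$ hypotheses only if
$$p_{(n)}\le\frac{qn}{m-\lceil n/2\rceil-1}.$$

For example, take $q=0.05$, $\pi_0=1/2$ and $H(t)=\min(0.8+3t,1)$. Then $G(t)=\min\{0.4+2t,(1+t)/2\}$, and (2) and Lemma 2 give $r^*=0.48$. Any limiting fraction $r\le0.48$ for closed BH satisfies $(r-0.4)/2\le0.05r/(1-r/2)$, which forces $r<0.46$.

| Procedure | Limiting fraction rejected | Limiting power |
|---|---|---|
| BH | 0.444 | 0.867 |
| Closed BH | below 0.460 | below 0.890 |
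| Tangent procedure | 0.480 | 0.920 |

**Scope.** FDR control and containment of BH hold for every $m$. Optimality is asymptotic and assumes a concave limit. I do not claim that the tangent procedure contains closed BH or Anchored-BH on every finite data set.

Theorem 2(a) cannot be strengthened to convergence to 0 for arbitrary procedures. In the example above, a rule that runs BH at level $2q$ with probability 1/2, and otherwise rejects nothing, is valid and exceeds $r^*$ half the time. Such randomization also affects FDR optimality under independence [12].

The upper bounds use the full PRDS class. More may be possible when the dependence is known to belong to a smaller family, as in [7].
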